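\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}

\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Inc}{\mathsf{Inc}}
\newcommand{\Tev}{\mathsf{Tev}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Inverse collineations and geometric Tevelev degrees of $\bP^r$}
\author{Claude}
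\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lian's formula for the number of degree $d$ maps from a general pointed curve $C$ to $\bP^r$ that send the marked points to given general points. Such a map consists of a linear series and an invertible matrix. We compactify using the inverse of this matrix. The incidence conditions then meet transversely, and away from the boundary, in a projective bundle over $G^r_d(C)$. This removes the need for complete collineations and torus orbit closures, and also gives a formula for the count that involves no truncation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}

The purpose of this paper is to give a short proof of the following theorem of Lian.

\begin{thm}[{\cite[Theorem 1.1]{lian}}]\label{thm:main}
Fix integers $r\ge1$, $g,d\ge0$ and $n\ge r+1$ satisfying
\begin{equation}\label{eq:numerology}
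n=\frac{r+1}{r}\cdot d-g+1.
\end{equation}
For general $(C,p_1,\ldots,p_n)\in\cM_{g,n}$ and general $x_1,\ldots,x_n\in\bP^r$, write $\Tev^{\bP^r}_{g,n,d}$ for the number of degree $d$ maps $f:C\to\bP^r$ sending each $p_i$ to $x_i$. Then
\begin{equation*}
\Tev^{\bP^r}_{g,n,d}=\int_{\Gr(r+1,d+1)}\sigma_{1^r}^g\cdot\left(\sum_{\mu\subset(n-r-2)^r}\sigma_\mu\sigma_{\overline{\mu}}\right)_{\lambda_0\le n-r-1}.
\end{equation*}
\end{thm}

Here $\mu$ runs over the partitions that fit in the rectangle with $r$ rows and $n-r-2$ columns, and $\overline\mu$ is the complementary partition in that rectangle. The sum is empty if $n=r+1$. The subscript is a truncation: after expanding in Schubert classes $\sigma_\lambda$, one discards the terms whose largest part $\lambda_0$ exceeds $n-r-1$.

Our argument first produces a different expression, from which Theorem \ref{thm:main} follows by an identity of symmetric polynomials.

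\begin{thm}\label{thm:closed}
Under the hypotheses of Theorem \ref{thm:main},
\begin{equation*}
\Tev^{\bP^r}_{g,n,d}=\int_{\Gr(r+1,d+1)}\sigma_{1^r}^g\cdot\frac{(1+\sigma_1+\sigma_{1^2}+\cdots+\sigma_{1^r})^n}{(1+\sigma_1+\sigma_{1^2}+\cdots+\sigma_{1^{r+1}})^{r+1}}.
\end{equation*}
\end{thm}

\begin{ex}
Let $(r,g,n,d)=(2,4,6,6)$. The codimension 4 part of the fraction is
\begin{equation*}
3\sigma_1^2\sigma_{11}+3\sigma_{11}^2-6\sigma_1\sigma_{111}=3\sigma_{31}+6\sigma_{22}+3\sigma_{211}.
\end{equation*}
On $\Gr(3,7)$, the classes $\sigma_{31},\sigma_{22},\sigma_{211}$ pair with $\sigma_{11}^4$ to give $3,2,3$. The count is therefore $30$, as in \cite[\S1.3]{lian}.
\end{ex}

\subsection{Tevelev degrees of $\bP^r$}

The numbers $\Tev^{\bP^r}_{g,n,d}$ are called \emph{geometric Tevelev degrees}, following \cite{tev,cps}. For $n=r+2$, they are Castelnuovo's counts of linear series \cite{castelnuovo}. Their virtual analogues are always equal to $(r+1)^g$ \cite{bdw,bp}, and Farkas--Lian \cite{fl} showed that this is also the geometric count when $d\ge rg+r$. The case $r=1$ was settled in \cite{cps,fl,cl}.

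To our knowledge, the only previous proof for all $r$ and $d$ is the one in \cite{lian}. It has four stages.
\begin{enumerate}[(1)]
\item Excess intersections are removed by an iterated blowup, the space of complete collineations. The proper transforms of the incidence loci are analyzed on every boundary stratum.
\item The problem is moved to genus 0, using limit linear series equipped with complete collineations and the Mukhin--Tarasov--Varchenko theorem.
\item A stabilization result and a vanishing result reduce the calculation to $d=n-1$. This is the source of the truncation.
\item The remaining cycle is identified with a generic torus orbit closure in $\Gr(r+1,n)$, whose class is known by work of Klyachko \cite{klyachko} and Berget--Fink \cite{bf}.
\end{enumerate}
That method also counts plane curves incident to points and lines \cite[Theorem 1.2]{lian}, and has since been developed for blowups of $\bP^r$ \cite{cl_complete}. We do not address those problems.

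\subsection{Inverse collineations}\label{sec:method}

A non-degenerate map $f:C\to\bP^r$ is the composition of the map $C\to\bP(V^\vee)$ given by a linear series $(L,V)$ with a collineation $\bP(V^\vee)\to\bP^r$. The usual compactification allows the matrix $V^\vee\to\bC^{r+1}$ of this collineation to become singular. The condition $f(p_i)=x_i$ is then void whenever the image of $p_i$ lies in the kernel. Since $V$ varies, this can happen for many $i$ at once, and excess intersections result.

We instead allow the \emph{inverse} matrix
\begin{equation*}
A:\bC^{r+1}\to V^\vee
\end{equation*}
to become singular, and ask that $A$ carry $x_i$ to the image of $p_i$. This condition is void when $x_i\in\ker A$. However, the $x_i$ are fixed and in linearly general position, so a kernel of dimension $j$ contains at most $j$ of them. A single dimension count (Proposition \ref{prop:boundary}) turns this observation into the statement that no solution has $A$ singular. The Tevelev degree is then a Chern number of a projective bundle over $G^r_d(C)$, and none of the four stages above is needed.

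Besides standard Chern class formulas and the dual Cauchy identity, we use only the two classical facts about general curves recalled in Theorem \ref{thm:BN}. One is the Brill--Noether--Petri theorem, which is also used in \cite{lian}. The other is the Brill--Noether dimension bound with ramification at one point. Neither statement involves the points $x_i$ or any enumeration.

Several of our ingredients have precedents. The projective bundle with the matrix in the usual direction appears in \cite{fl} and \cite[\S5]{lian}. Studying the orbit of a point configuration through the projective space of matrices acting on it is the method of Aluffi--Faber \cite{af}. Lee--Patel--Spink--Tseng \cite{lpst} do this equivariantly, and the polynomial $\Gamma(t_1,\ldots,t_n)$ of Definition \ref{def:Gamma} represents the class that they compute for the orbit closure of a general point of $(\bP^r)^n$. Proposition \ref{prop:identity} thus amounts to a comparison of two known formulas, theirs and that of \cite{bf}; we prove it directly. The two lemmas of \S\ref{sec:series} are variants of known results, and are also proved in full. The new point is that the inverse compactification is enumerative.

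\subsection{Outline}

All quoted results are stated in \S\ref{sec:prelim}. In \S\ref{sec:series}, we derive a dimension bound and an integration formula on $G^r_d(C)$. Theorem \ref{thm:closed} is proved in \S\ref{sec:count}, and Theorem \ref{thm:main} is deduced from it in \S\ref{sec:expansion}.

\subsection{Conventions}
\begin{itemize}
\item The ground field is $\bC$, and cohomology has rational coefficients.
\item Projective and Grassmann bundles parametrize subspaces. We use the same symbol for the point $x_i\in\bP^r$ and for a chosen vector in $\bC^{r+1}$ representing it.
\item A locus whose dimension is bounded by a negative number is empty.
\item The coefficient of a monomial $m$ in $\Phi$ is written $[m]\Phi$.
\item The \emph{residue} $\Res$ of a rational function of $z$ is the coefficient of $z^{-1}$ in its expansion in descending powers of $z$. It equals the sum of the residues at the finite poles.
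\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Schubert calculus}\label{sec:schubert}

Let $\Lambda$ be the ring of symmetric polynomials over $\bQ$ in $u_0,\ldots,u_r$. Let $e_k\in\Lambda$ be the elementary symmetric polynomials, and put $\Delta=\prod_{j<l}(u_j-u_l)$. The Schur polynomials
\begin{equation}\label{eq:bialternant}
s_\lambda=\frac{\det\big(u_j^{\lambda_a+r-a}\big)_{0\le j,a\le r}}{\Delta},\qquad \lambda=(\lambda_0\ge\cdots\ge\lambda_r\ge0),
\end{equation}
form a basis of $\Lambda$. We write $\Phi(\cE)$ for the value of a symmetric polynomial $\Phi$ on the Chern roots of a vector bundle $\cE$.

Let $\cS$ and $\cQ$ be the universal subbundle and quotient bundle on $\Gr(r+1,N)$. Giambelli's formula reads $\sigma_\lambda=s_\lambda(\cS^\vee)=s_{\lambda'}(\cQ)$, where $\lambda'$ is the conjugate partition. In particular, $\sigma_{1^k}=e_k(\cS^\vee)$. The classes $\sigma_\lambda$ with $\lambda_0\le N-r-1$ form a basis of the cohomology, and the others vanish \cite[\S14.7]{fulton}.

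We use the dual Cauchy identity in the form \cite[I.4, Example 5]{macdonald}
\begin{equation}\label{eq:cauchy}
\prod_{l=1}^r\prod_{i=1}^{b}(y_l+v_i)=\sum_{\nu\subset b^r}s_\nu(y_1,\ldots,y_r)\,s_{(\widehat\nu)'}(v_1,\ldots,v_b),
\end{equation}
where $\widehat\nu=(b-\nu_{r-1},\ldots,b-\nu_0)$.

\subsection{Chern class formulas}

Let $\cE$ be a vector bundle of rank $N$ on a smooth projective variety $Y$, with Chern polynomial $c_t(\cE)$. Let $\pi:\Gr(k,\cE)\to Y$ be the Grassmann bundle, with universal subbundle $\cS$. If $\Phi$ is a symmetric polynomial in $u_0,\ldots,u_{k-1}$ with coefficients in $H^*(Y)$, then the Gysin formula (see \cite{dp}) states that
\begin{equation}\label{eq:gysin}
\pi_*\Phi(\cS^\vee)=\big[u_0^{N-1}u_1^{N-2}\cdots u_{k-1}^{N-k}\big]\left(\Phi\cdot\prod_{j<l}(u_j-u_l)\cdot\prod_jc_{1/u_j}(\cE)^{-1}\right).
\end{equation}
For $k=1$ and $\zeta=c_1(\cO_{\bP(\cE)}(1))$, this is the usual formula
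\begin{equation}\label{eq:segre}
\pi_*\Phi(\zeta)=\Res\frac{\Phi(z)}{z^N+c_1(\cE)z^{N-1}+\cdots+c_N(\cE)}.
\end{equation}

We also need one case of the Porteous formula \cite[Theorem 14.4]{fulton}. Let $\cE\to\cF$ be a map of bundles of ranks $2$ and $r+1$ on $Y$. If the scheme cut out by its $2\times2$ minors has codimension at least $r$, then the class of this scheme is $c_r(\cF-\cE)$.

\subsection{Linear series}\label{sec:BN}

The projective scheme $G^r_d(C)$ parametrizes pairs $(L,V)$, where $L$ is a line bundle of degree $d$ on $C$ and $V\subset H^0(C,L)$ has dimension $r+1$. For an effective divisor $D$, put $V(-D)=V\cap H^0(C,L(-D))$. If $a_0<\cdots<a_r$ are the orders of vanishing at $p$ of the non-zero sections in $V$, then the \emph{weight} of $V$ at $p$ is $\sum_k(a_k-k)$. Write $\rho(g,r,d)=g-(r+1)(g-d+r)$.

\begin{thm}\label{thm:BN}
Let $g,r,d$ be arbitrary, and let $(C,p)$ be a general pointed curve of genus $g$.
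\begin{enumerate}[\rm(a)]
\item {\rm(Griffiths--Harris, Gieseker; \cite[V.1.5, V.1.6]{acgh})} The scheme $G^r_d(C)$ is smooth of pure dimension $\rho(g,r,d)$, and is empty if this number is negative.
\item {\rm(Eisenbud--Harris \cite[Theorem 4.5]{eh})} For any integer $w$, the locus in $G^r_d(C)$ of linear series of weight at least $w$ at $p$ has dimension at most $\rho(g,r,d)-w$.
\end{enumerate}
\end{thm}

We recall the construction of $G^r_d(C)$ from \cite[IV.3]{acgh}. Choose a Poincar\'e bundle $\cL$ on $C\times\Pic^d(C)$ that is trivial on $\{p\}\times\Pic^d(C)$. As $C$ is connected, its restriction $\cL_y$ to $\{y\}\times\Pic^d(C)$ satisfies $c_1(\cL_y)=0$ in cohomology for every $y\in C$. Let $D\subset C$ be a reduced divisor of large degree $h$, and let $\pr$ be the projection to $\Pic^d(C)$. Then $\cE=\pr_*\cL(D)$ is a vector bundle of rank $N=d+h-g+1$, and $G^r_d(C)\subset\Gr(r+1,\cE)$ is the zero scheme of the restriction map
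\begin{equation}\label{eq:cutout}
\cS\to\pr_*(\cL(D)|_D)\cong\bigoplus_{y\in D}\cL_y.
\end{equation}
The fiber of $\cS$ at $(L,V)\in G^r_d(C)$ is $V$. In terms of the theta class $\theta$, we have \cite[VII.4]{acgh}
\begin{equation}\label{eq:theta}
c(\cE)=\exp(-\theta),\qquad\int_{\Pic^d(C)}\theta^g=g!.
\end{equation}

\subsection{Numerology}

From now on, we assume the hypotheses of Theorem \ref{thm:main}, and write $G=G^r_d(C)$ and $\rho=\rho(g,r,d)$. By \eqref{eq:numerology}, the degree $d$ is a positive multiple of $r$, and
\begin{equation}\label{eq:dims}
\rho=r(n-r-2),\qquad \rho+(r+1)^2-1=rn,\qquad \rho+rg=\dim\Gr(r+1,d+1).
\end{equation}
The points $x_i$ span $\bP^r$, so all of the maps being counted are non-degenerate.

If $n=r+1$, then $\rho<0$, and there are no such maps by Theorem \ref{thm:BN}(a). In this case, the sum in Theorem \ref{thm:main} is empty and $\sigma_{1^r}^g=0$ for dimension reasons, so both theorems hold. We may therefore assume that $n\ge r+2$.

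\section{Linear series on a general curve}\label{sec:series}

\subsection{Secant conditions}

The first lemma says that vanishing at general points imposes the expected number of conditions. It is a version, for fixed points, of a theorem of Farkas \cite[Theorem 0.1]{farkas}; see also \cite[\S2.3]{cl_complete}.

\begin{lem}\label{lem:secant}
Let $B,R\subset\{1,\ldots,n\}$ be disjoint, and let $0\le j\le r$. Consider the triples $(L,V,W)$, with $(L,V)\in G$ and $W\subset V$ of dimension $j$, such that $V$ vanishes at $p_i$ for all $i\in B$ and $W$ vanishes at $p_i$ for all $i\in R$. They form a locus of dimension at most
\begin{equation*}
\rho+j(r+1-j)-(r+1)|B|-j|R|.
\end{equation*}
\end{lem}

\begin{proof}
Put $m=|R|$, $d'=d-|B|$ and $\rho'=\rho(g,r,d')=\rho-(r+1)|B|$. For $y\in C^m$, let $Z_y$ be the locus of triples $(L,V,W)$ with $(L,V)\in G^r_{d'}(C)$ and $W\subset V(-y_1-\cdots-y_m)$ of dimension $j$. Removing the base-points indexed by $B$ identifies the locus in the statement with $Z_y$, for the general point $y=(p_i)_{i\in R}$.

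The $Z_y$ are the fibers over $C^m$ of a closed subscheme of $\Gr(j,\cS)\times C^m$, where $\Gr(j,\cS)$ is formed over $G^r_{d'}(C)$. The fiber dimension of a proper morphism is upper semicontinuous on the target. It thus suffices to bound $\dim Z_y$ for $y=(p,\ldots,p)$, where $p\in C$ is general.

Consider the stratum of this $Z_y$ on which $\dim V(-mp)=k$, where $k\ge j$. The numbers $a_i-i$ at $p$ are non-negative, and the last $k$ of them are at least $m-(r+1-k)$. Summing only the last $j$, we see that $V$ has weight at least $j(m-r-1+k)$ at $p$. Given $V$, the subspace $W$ varies in $\Gr(j,k)$. By Theorem \ref{thm:BN}(b), the stratum has dimension at most
\begin{equation*}
\rho'-j(m-r-1+k)+j(k-j)=\rho'+j(r+1-j)-jm.\qedhere
\end{equation*}
\end{proof}

\subsection{Tautological integrals}

The second lemma accounts for the Grassmannian $\Gr(r+1,d+1)$ and the class $\sigma_{1^r}^g$. It repackages the calculations of Harris--Tu \cite{ht}; compare also the pointed Castelnuovo numbers of \cite{ft}.

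\begin{lem}\label{lem:integral}
If $\Phi\in\Lambda$ is homogeneous of degree $\rho$, then
\begin{equation*}
\int_G\Phi(\cS^\vee)=\int_{\Gr(r+1,d+1)}\sigma_{1^r}^g\cdot\Phi(\cS^\vee).
\end{equation*}
\end{lem}

\begin{proof}
We have $\dim\Gr(r+1,\cE)=g+(r+1)(N-r-1)=\rho+(r+1)h$, so the zero scheme $G$ of \eqref{eq:cutout} has the expected codimension. Since $c_1(\cL_y)=0$, its class is $e_{r+1}(\cS^\vee)^h$. Apply \eqref{eq:gysin} and \eqref{eq:theta}, and note that $\sum_j1/u_j=e_r/e_{r+1}$ and $N-1-(h-g)=d$. We obtain
\begin{align*}
\int_G\Phi(\cS^\vee)
&=\int_{\Pic^d(C)}\big[u_0^{N-1}\cdots u_r^{N-1-r}]\Big(e_{r+1}^h\,\Phi\,\Delta\,\exp(\theta e_r/e_{r+1})\Big)\\
&=\big[u_0^{N-1}\cdots u_r^{N-1-r}\big]\big(e_{r+1}^{h-g}\,e_r^g\,\Phi\,\Delta\big)\\
&=\big[u_0^{d}\cdots u_r^{d-r}\big]\big(e_r^g\,\Phi\,\Delta\big).
\end{align*}
By \eqref{eq:gysin} with $Y$ a point, this is the stated integral over $\Gr(r+1,d+1)$.
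\end{proof}

\section{From inverse collineations to curve counts}\label{sec:count}

\subsection{Setup}

\begin{defn}
Let $\pi:X\to G$ be the projective bundle
\begin{equation*}
X=\bP\big(\Hom(\bC^{r+1},\cS^\vee)\big)=\bP\big((\cS^\vee)^{\oplus(r+1)}\big),
\end{equation*}
and let $\zeta=c_1(\cO_X(1))$. A point of $X$ is a triple $(L,V,A)$, where $A:\bC^{r+1}\to V^\vee$ is a non-zero linear map up to scaling. Let $X^\circ\subset X$ be the open subset where $A$ is invertible and $V$ is base-point free.
\end{defn}

By Theorem \ref{thm:BN}(a) and \eqref{eq:dims}, the scheme $X$ is smooth and projective of pure dimension $rn$.

Evaluation of sections at $y\in C$ gives a map $\cS\to\cL_y$, whose transpose we call $\ev_y:\cL_y^\vee\to\cS^\vee$. At a point $(L,V)$, we regard $\ev_y$ as a vector in $V^\vee$, defined up to scaling. It is zero exactly when $y$ is a base-point of $V$. The rule
\begin{equation*}
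f(y)=[A^{-1}\ev_y]
\end{equation*}
is a bijection from $X^\circ$ to the set of non-degenerate maps $f:C\to\bP^r$ of degree $d$. We abbreviate $\ev_{p_i}$ to $\ev_i$.

\subsection{The incidence loci}

\begin{defn}
Let $\Inc_i\subset X$ be the locus where $Ax_i$ and $\ev_i$ are linearly dependent in $V^\vee$. As a scheme, it is cut out by the $2\times2$ minors of
\begin{equation*}
(Ax_i,\ev_i):\cO_X(-1)\oplus\cL_{p_i}^\vee\to\cS^\vee.
\end{equation*}
\end{defn}

\begin{lem}\label{lem:class}
We have $[\Inc_i]=\zeta^r+c_1(\cS^\vee)\zeta^{r-1}+\cdots+c_r(\cS^\vee)$ in $H^{2r}(X)$.
\end{lem}

\begin{proof}
The locus in $G$ where $\ev_i=0$ is a copy of $G^r_{d-1}(C)$, so has codimension at least $r+1$. Over its complement, $\Inc_i$ is given in each fiber of $\pi$ by the $r$ independent linear conditions $Ax_i\in\bC\cdot\ev_i$. The Porteous formula therefore applies. As $c_1(\cL_{p_i})=0$, it gives the codimension $r$ part of $c(\cS^\vee)/(1-\zeta)$.
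\end{proof}

\subsection{Transversality}

The following is the main step of the proof.

\begin{prop}\label{prop:boundary}
For general $x_1,\ldots,x_n$, the intersection $\Inc_1\cap\cdots\cap\Inc_n$ is contained in $X^\circ$.
\end{prop}

\begin{proof}
Consider all tuples $(L,V,A,x_1,\ldots,x_n)$ such that the $x_i$ are in linearly general position and $(L,V,A)$ lies in each of the corresponding loci $\Inc_i$. We show that those with $(L,V,A)\notin X^\circ$ form a family of dimension less than $rn$, which therefore cannot dominate $(\bP^r)^n$.

Given a tuple, let $j=\dim\ker A\le r$. The annihilator $W\subset V$ of $\im A$ also has dimension $j$. Partition $\{1,\ldots,n\}$ into three sets, as follows.
\begin{itemize}
\item Let $i\in B$ if $\ev_i=0$. Then $V$ vanishes at $p_i$, and $x_i\in\bP^r$ is unconstrained.
\item Let $i\in R$ if $0\ne\ev_i\in\im A$. Then $W$ vanishes at $p_i$, and $x_i\in\bP(A^{-1}(\bC\cdot\ev_i))\cong\bP^j$.
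\item Let $i\in K$ if $\ev_i\notin\im A$. Then the dependence of $Ax_i$ and $\ev_i$ forces $x_i\in\bP(\ker A)\cong\bP^{j-1}$.
\end{itemize}
Any $j+1\le r+1$ of the $x_i$ are linearly independent, so
\begin{equation}\label{eq:key}
|K|\le j.
\end{equation}

Now fix $j,B,R,K$. The triple $(L,V,W)$ varies in the locus of Lemma \ref{lem:secant}. Given this triple, $A$ varies in $\bP\Hom(\bC^{r+1},(V/W)^\vee)$. Given also $A$, the $x_i$ vary in the projective spaces listed above. The tuples of this type thus form a family of dimension at most
\begin{multline*}
\Big(\rho+j(r+1-j)-(r+1)|B|-j|R|\Big)+\Big((r+1)(r+1-j)-1\Big)\\
+\Big(r|B|+j|R|+(j-1)|K|\Big).
\end{multline*}
By \eqref{eq:dims} and \eqref{eq:key}, this number is
\begin{equation*}
rn-|B|-j^2+(j-1)|K|\le rn-|B|-j.
\end{equation*}
It is less than $rn$ unless $j=0$ and $B=\emptyset$.

In the remaining case, $A$ is invertible and $(L,V,A)$ determines every $x_i$. If $V$ has a base-point, then $(L,V)$ lies in the image of $G^r_{d-1}(C)\times C$, which has dimension at most $\rho-r$. Such tuples form a family of dimension at most $rn-r$.
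\end{proof}

\begin{defn}\label{def:Gamma}
Define the polynomials
\begin{equation*}
F(z)=\prod_{j=0}^r(z+u_j),\qquad q(z,t)=\frac{F(z)-F(t)}{z-t},\qquad
\Gamma(t_1,\ldots,t_n)=\Res\frac{\prod_{i=1}^nq(z,t_i)}{F(z)^{r+1}}.
\end{equation*}
As $F$ is monic, $\Gamma(t_1,\ldots,t_n)$ is a symmetric polynomial in the $t_i$ with coefficients in $\Lambda$. Put $\Gamma=\Gamma(0,\ldots,0)\in\Lambda$.
\end{defn}

We have $q(z,0)=z^r+e_1z^{r-1}+\cdots+e_r$. Hence $\Gamma$ is the homogeneous part of degree $rn-(r+1)^2+1=\rho$ of the power series
\begin{equation}\label{eq:fraction}
\frac{(1+e_1+\cdots+e_r)^n}{(1+e_1+\cdots+e_{r+1})^{r+1}}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
Let $\tau=(\tau_1,\ldots,\tau_n):X^\circ\to(\bP^r)^n$ be the morphism $f\mapsto(f(p_1),\ldots,f(p_n))$. On $X^\circ$, the minors of $(Ax_i,\ev_i)$ and of $(x_i,A^{-1}\ev_i)$ generate the same ideal, so $\Inc_i\cap X^\circ=\tau_i^{-1}(x_i)$ as schemes. The source and target of $\tau$ are smooth of dimension $rn$. By generic smoothness, $\tau$ is \'etale at every point of its fiber over the general point $(x_1,\ldots,x_n)$.

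Together with Proposition \ref{prop:boundary}, this shows that the $\Inc_i$ meet transversely in $X$, in finitely many points, and that these points are exactly the maps being counted. Lemma \ref{lem:class}, formula \eqref{eq:segre} for the bundle $(\cS^\vee)^{\oplus(r+1)}$, and Lemma \ref{lem:integral} give, in turn,
\begin{equation}\label{eq:count}
\Tev^{\bP^r}_{g,n,d}=\int_X\Big(\sum_{k=0}^rc_k(\cS^\vee)\zeta^{r-k}\Big)^n=\int_G\Gamma(\cS^\vee)=\int_{\Gr(r+1,d+1)}\sigma_{1^r}^g\cdot\Gamma(\cS^\vee).
\end{equation}
By \eqref{eq:dims}, we may replace $\Gamma$ in the last integral by the whole series \eqref{eq:fraction}.
\end{proof}

\section{Expansion in the Schubert basis}\label{sec:expansion}

It remains to expand $\Gamma$ in Schur polynomials. We define truncation on $\Lambda$ using the basis $s_\lambda$. The last step of the proof below is close to the localization calculation in \cite[\S5]{bf}.

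\begin{prop}\label{prop:identity}
In $\Lambda$, we have
\begin{equation*}
\Gamma=\left(\sum_{\mu\subset(n-r-2)^r}s_\mu s_{\overline\mu}\right)_{\lambda_0\le n-r-1}.
\end{equation*}
\end{prop}

\begin{proof}
Write $b=n-r-1\ge1$.

\emph{Step 1: only $s_\lambda$ with $\lambda_0\le b$ occur in $\Gamma$.} Expanding $q(z,0)^n=z^{-n}(F(z)-F(0))^n$ gives
\begin{equation*}
\Gamma=\sum_{a=0}^n\binom{n}{a}(-F(0))^a\cdot[z^{n-1}]F(z)^{b-a}.
\end{equation*}
The terms with $a>b$ vanish, because $F(z)^{b-a}$ then involves only negative powers of $z$. Both $F(0)$ and $F(z)$ have degree 1 in $u_0$, so $\Gamma$ has degree at most $b$ in $u_0$. By \eqref{eq:bialternant}, the coefficient of $s_\lambda$ in $\Gamma$ is $[u_0^{\lambda_0+r}\cdots u_r^{\lambda_r}](\Gamma\Delta)$, which is therefore zero if $\lambda_0>b$.

The $s_\lambda$ with $\lambda_0\le b$ map to a basis of $H^*(\Gr(r+1,n))$, and the others map to zero. It now suffices to prove that
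\begin{equation}\label{eq:inGr}
\Gamma(\cS^\vee)=\sum_{\mu\subset(b-1)^r}\sigma_\mu\sigma_{\overline\mu}\quad\text{in }H^*(\Gr(r+1,n)).
\end{equation}

\emph{Step 2: reduction to simple poles.} Introduce variables $v=(v_1,\ldots,v_b)$, and put
\begin{equation*}
\widetilde\Gamma=\Gamma(-u_0,\ldots,-u_r,v_1,\ldots,v_b).
\end{equation*}
Evaluate $u$ on the Chern roots of $\cS^\vee$ and $v$ on those of $\cQ$. The $n$ arguments become the Chern roots of $\cS\oplus\cQ$, whose total Chern class is 1. Every symmetric polynomial in them is thus equal to its constant term, so $\widetilde\Gamma$ evaluates to $\Gamma(\cS^\vee)$.

We compute $\widetilde\Gamma$ as a polynomial in the independent variables $u,v$. Since $q(z,-u_j)=F(z)/(z+u_j)$, we have $\prod_jq(z,-u_j)=F(z)^r$. All but one factor of the denominator cancels. Using $q(-u_j,v_i)=\prod_{l\ne j}(u_l+v_i)$ and summing the residues at $z=-u_j$, we find
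\begin{equation}\label{eq:simple}
\widetilde\Gamma=\Res\frac{\prod_{i=1}^bq(z,v_i)}{F(z)}
=\sum_{j=0}^r\frac{\prod_{l\ne j}\prod_{i=1}^b(u_l+v_i)}{\prod_{l\ne j}(u_l-u_j)}.
\end{equation}

\emph{Step 3: the Cauchy identity.} Apply \eqref{eq:cauchy} to each numerator in \eqref{eq:simple}. This gives $\widetilde\Gamma=\sum_{\nu\subset b^r}D_\nu\cdot s_{(\widehat\nu)'}(v)$, where
\begin{equation*}
D_\nu=\sum_{j=0}^r\frac{s_\nu(u_l:l\ne j)}{\prod_{l\ne j}(u_l-u_j)}
=\frac1\Delta\sum_{j=0}^r(-1)^{r-j}\det\big(u_l^{\nu_a+r-1-a}\big)_{l\ne j,\ 0\le a\le r-1}.
\end{equation*}
The last sum is the expansion, along the last column, of the determinant with rows
\begin{equation*}
\big(u_l^{\nu_0+r-1},\ldots,u_l^{\nu_{r-1}},1\big),\qquad l=0,\ldots,r.
\end{equation*}
If $\nu_{r-1}=0$, then two columns agree and $D_\nu=0$. Otherwise, \eqref{eq:bialternant} shows that $D_\nu=s_\mu$ for $\mu=(\nu_0-1,\ldots,\nu_{r-1}-1,0)$. These $\mu$ run over the partitions in $(b-1)^r$, and $\widehat\nu=\overline\mu$. Therefore,
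\begin{equation*}
\widetilde\Gamma=\sum_{\mu\subset(b-1)^r}s_\mu(u)\,s_{(\overline\mu)'}(v).
\end{equation*}
As $s_\mu(\cS^\vee)=\sigma_\mu$ and $s_{(\overline\mu)'}(\cQ)=\sigma_{\overline\mu}$, this proves \eqref{eq:inGr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The ring homomorphism $\Lambda\to H^*(\Gr(r+1,d+1))$ sends $s_\lambda$ to $\sigma_\lambda$, so it commutes with truncation. Substituting Proposition \ref{prop:identity} into \eqref{eq:count} gives the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{af} P. Aluffi and C. Faber, \emph{Linear orbits of $d$-tuples of points in $\bP^1$}, J. Reine Angew. Math. \textbf{445} (1993), 205--220.

\bibitem{acgh} E. Arbarello, M. Cornalba, P. Griffiths, and J. Harris, \emph{Geometry of algebraic curves, Vol. I}, Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem{bf} A. Berget and A. Fink, \emph{Equivariant Chow classes of matrix orbit closures}, Transform. Groups \textbf{22} (2017), 631--643.

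\bibitem{bdw} A. Bertram, G. Daskalopoulos, and R. Wentworth, \emph{Gromov invariants for holomorphic maps from Riemann surfaces to Grassmannians}, J. Amer. Math. Soc. \textbf{9} (1996), 529--571.

\bibitem{bp} A. Buch and R. Pandharipande, \emph{Tevelev degrees in Gromov-Witten theory}, arXiv:2112.14824.

\bibitem{castelnuovo} G. Castelnuovo, \emph{Numero delle involuzioni razionali giacenti sopra una curva di dato genere}, Rend. R. Accad. Lincei (4) \textbf{5} (1889).

\bibitem{cl} A. Cela and C. Lian, \emph{Generalized Tevelev degrees of $\bP^1$}, arXiv:2111.05880.

\bibitem{cl_complete} A. Cela and C. Lian, \emph{Complete quasimaps to $\mathrm{Bl}_{\bP^s}(\bP^r)$}, \'Epijournal G\'eom. Alg\'ebrique \textbf{10} (2026), Article 25.

\bibitem{cps} A. Cela, R. Pandharipande, and J. Schmitt, \emph{Tevelev degrees and Hurwitz moduli spaces}, Math. Proc. Cambridge Philos. Soc. \textbf{173} (2022), 479--510.

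\bibitem{dp} L. Darondeau and P. Pragacz, \emph{Universal Gysin formulas for flag bundles}, Internat. J. Math. \textbf{28} (2017), arXiv:1510.07852.

\bibitem{eh} D. Eisenbud and J. Harris, \emph{Limit linear series: basic theory}, Invent. Math. \textbf{85} (1986), 337--371.

\bibitem{farkas} G. Farkas, \emph{Higher ramification and varieties of secant divisors on the generic curve}, arXiv:0704.0874.

\bibitem{fl} G. Farkas and C. Lian, \emph{Linear series on general curves with prescribed incidence conditions}, arXiv:2105.09340.

\bibitem{ft} G. Farkas and N. Tarasca, \emph{Pointed Castelnuovo numbers}, arXiv:1501.04882.

\bibitem{fulton} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{ht} J. Harris and L. Tu, \emph{Chern numbers of kernel and cokernel bundles}, Invent. Math. \textbf{75} (1984), 467--475.

\bibitem{klyachko} A. Klyachko, \emph{Orbits of a maximal torus on a flag space}, Funct. Anal. Appl. \textbf{19} (1985), 65--66.

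\bibitem{lpst} M. Lee, A. Patel, H. Spink, and D. Tseng, \emph{Orbits in $(\bP^r)^n$ and equivariant quantum cohomology}, Adv. Math. \textbf{362} (2020), arXiv:1805.08181.

\bibitem{lian} C. Lian, \emph{Degenerations of complete collineations and geometric Tevelev degrees of $\bP^r$}, arXiv:2308.00046.

\bibitem{macdonald} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{tev} J. Tevelev, \emph{Scattering amplitudes of stable curves}, arXiv:2007.03831.

\end{thebibliography}

\end{document}
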